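\documentclass[letterpaper,10pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\NhG}{N_{\widehat{G}}}
\newcommand{\Gnd}{\mathcal{G}_{n,d}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bounds for Vertex Percolation on Expander Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Delete each vertex of an $n$-vertex graph with vertex expansion $c$ independently with probability $p$. Ben-Shimon and Krivelevich proved that if the maximum degree $\Delta$ is bounded and $p=n^{-\alpha}$, then with high probability what remains is one giant expander together with components of bounded size. We remove both restrictions and determine how much expansion is lost. For $p=n^{-\alpha}$, their bound on the small components needs no assumption on the degrees. If $\Delta\le n^{\gamma}$ with $\gamma<\alpha\le1$, the giant component has expansion at least $c/(1+\lfloor\frac{1-\gamma}{\alpha-\gamma}\rfloor)$. This value is attained whenever $1/c\ge2$ is an integer, and for $\gamma=\alpha<1$ no positive constant will do. More generally, for arbitrary $\Delta$ and $1/n\ll p\le\frac c{1+c}-\eps$, we find the worst-case expansion of the giant component up to a constant factor. We also show how it improves with the expansion of small sets and with the minimum degree. Finally, for random $d$-regular graphs with $d\to\infty$ and $p\le\frac12$, we prove that the giant component has expansion $\Theta(\min\{1,d\log(1/p)/\log n\})$. This answers a question of Ben-Shimon and Krivelevich.
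\end{abstract}

\section{Introduction}
This paper asks how well the largest component of an expander still expands after a random set of vertices has failed. Greenhill, Holt and Wormald \cite{GHW} studied this for random regular graphs, and Ben-Shimon and Krivelevich \cite{BSK} for all expanders of bounded degree. Both papers take a polynomially small failure probability. We allow arbitrary degrees and failure probabilities up to a constant, and we give constructions that match our bounds.

\subsection{Notation}
For a graph $G=(V,E)$ on $n$ vertices and $U\subseteq V$, let $N_G(U)$ be the set of vertices outside $U$ that are adjacent to $U$. As in \cite{BSK}, $G$ is an \emph{$f$-expander} if $|N_G(U)|\ge f(|U|)|U|$ whenever $1\le|U|\le n/2$. The largest constant $\beta$ for which $G$ is a $\beta$-expander is denoted by $\iota(G)$. Note that $\iota(G)\le2$. A set $U$ is \emph{connected} if $G[U]$ is connected, and its \emph{components} are those of $G[U]$. The letter $\Delta$ always denotes an upper bound on the degrees of $G$.

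Each vertex is deleted independently with probability $p\in(0,1)$, and \emph{survives} with probability $q=1-p$. We write $R$ for the deleted set, $\hV=V\setminus R$ and $\hG=G[\hV]$. A largest component of $\hG$ is denoted by $\hG_1$ and its vertex set by $\hV_1$. The other components are called \emph{small}. Asymptotic statements refer to sequences of graphs with $n\to\infty$, and w.h.p.\ means with probability tending to $1$. When a case distinction depends on $n$ we pass to subsequences. Logarithms are natural unless a base is shown.

\subsection{Motivation}
Our starting point is the main theorem of \cite{BSK}.

\begin{thm}[Ben-Shimon and Krivelevich \cite{BSK}]\label{t:BSK}
Fix $\alpha,c,\Delta>0$. Let $G$ be an $f$-expander with $f\ge c$ and maximum degree $\Delta$, and let $p=n^{-\alpha}$. Then w.h.p.\ $|\hV_1|=n-o(n)$, $\iota(\hG_1)\ge\beta$ for a constant $\beta>0$, and the small components have at most $K-1$ vertices each, where
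\[
K=\min\{u: kf(k)>1/\alpha\text{ for all }k\ge u\}.
\]
\end{thm}

The proof gives $\beta=\frac1\Delta\min\{\frac1K,\frac{\alpha c}4\}$. It uses the degree bound twice: to count connected sets, and to pass from connected sets to arbitrary ones. The first use can be avoided, but the second reflects a real obstruction. Suppose that a vertex $v$ has $\Delta$ neighbors of degree two, with distinct second neighbors. About $\Delta p$ of them are left hanging on $v$ alone, and together they form a set with just one surviving neighbor. One would like to know whether anything worse can happen, what the correct value of $\beta$ is, and what replaces it when $p=n^{-o(1)}$. For random regular graphs of growing degree, the range $p=n^{-o(1)}$ is the open problem that closes \cite{BSK}.

\subsection{Main results}
The first theorem keeps the deletion probability of Theorem \ref{t:BSK}.

\begin{thm}\label{t:poly}
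Fix $c>0$, $0<\alpha\le1$ and $0\le\gamma\le1$, and put
\[
r=\left\lfloor\frac\gamma\alpha\right\rfloor+1,\qquad J=\left\lfloor\frac{1-\gamma}{r\alpha-\gamma}\right\rfloor .
\]
Let $G$ be an $f$-expander with $f\ge c$ and $\Delta\le n^{\gamma+o(1)}$, and let $p=n^{-\alpha}$. Then w.h.p.\ $|\hV_1|=n-o(n)$, and every small component has at most $1/\alpha$ neighbors in $G$, hence at most $K-1$ vertices. Moreover, w.h.p.\ every $U\subseteq\hV_1$ with $|U|\le n/2$ satisfies
\begin{equation}\label{e:poly}
|\NhG(U)|\ge\frac{|N_G(U)|-(r-1)|U|}{J+1},
\end{equation}
where for $J=0$ the denominator is to be replaced by $1+o(1)$. In particular, if $\gamma<\alpha$ then w.h.p.\ $\hG_1$ is an $\frac f{J+1}$-expander.
\end{thm}

The choice $\gamma=1$ places no restriction on the degrees. The choice $\gamma=0$ shows that Theorem \ref{t:BSK} holds for all $\Delta=n^{o(1)}$ with
\[
\beta=\frac c{1+\lfloor1/\alpha\rfloor},
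\]
which does not depend on $\Delta$.

We turn to general $p$. Given a positive integer $r$, let $L=L(n)$ tend to infinity and satisfy $L\ge\log(np^r)$. One may always take $L=\log n$. Define
\begin{equation}\label{e:Lambda}
\mu=\max\{\Delta,L\}\,p^r,\qquad \Lambda=1+\frac{L+\mu}{\log(2+L/\mu)} .
\end{equation}

\begin{thm}\label{t:general}
For all fixed $c,h,\nu,\eps>0$ there is a constant $C$ with the following property. Let $G$ be an $f$-expander with $f\ge c$, and with $f(u)\ge h$ for $u\le\nu n$. Let $p\le\frac c{1+c}-\eps$, and define $\Lambda$ by \eqref{e:Lambda} with $r=\lceil h\rceil$. Then w.h.p.:
\begin{enumerate}
\item $|\hV_1|>n/2$, and each small component has at most $C\frac{\log n}{\log(1/p)}$ vertices;
\item $\hG_1$ is an $\frac f{C\Lambda}$-expander;
\item if $G$ has minimum degree at least $\delta\ge C\frac{\log n}{\log(1/p)}$, and $L=\log n$, then $\hG$ itself is an $\frac f{C(1+\Lambda/\delta)}$-expander.
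\end{enumerate}
\end{thm}

For a plain $c$-expander take $h=c$, $r=1$ and $L=\log n$. Then $\Lambda$ has order $1+\frac{\log n}{\log(1/p)}$ when $\Delta\le\log n$, and order $\Delta p$ when $\Delta p\ge\log n$. It is bounded exactly when $\Delta p\le n^{-\Omega(1)}$. The next theorem shows that these bounds are best possible.

\begin{thm}\label{t:sharp}
Fix $0<c<1$, $\eps>0$ and an integer $r\ge1$. There are constants $\nu,\Delta_0,C>0$ such that the following holds whenever $\Delta_0\le\Delta<n$, $p\le\frac c{1+c}-\eps$ and $L=\log(np^r)\to\infty$.
\begin{enumerate}
\item There is an $f$-expander of maximum degree at most $\Delta$, with $f\ge c$ and with $f(u)\ge r$ for $u\le\nu n$, for which $\iota(\hG_1)\le C/\Lambda$ with probability at least $1/4$.
\item For every integer $\delta$ with $\frac{\log n}{\log(1/p)}\le\delta\le\frac\Delta4$, there is a graph with the same bounds on $f$ and on the maximum degree, and with minimum degree at least $\delta$, for which w.h.p.\ $\iota(\hG)\le C/(1+\Lambda/\delta)$.
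\end{enumerate}
In the setting of Theorem \ref{t:poly}:
\begin{enumerate}
\item[3.] If $J\ge1$, there is an expander with $\Delta=O(n^\gamma)$ for which, with probability bounded away from $0$, some nonempty $U$ gives equality in \eqref{e:poly}. If $\gamma<\alpha$ and $1/c\ge2$ is an integer, there is a $c$-expander with $\Delta=O(n^\gamma)$ for which $\iota(\hG_1)\le\frac c{J+1}$ with probability bounded away from $0$.
\end{enumerate}
\end{thm}

Item 2 matches Item 3 of Theorem \ref{t:general} whenever $np^r\ge n^{\Omega(1)}$. Observe also that the expansion $h$ of small sets affects the order of the answer only through $\lceil h\rceil$. For instance, if $p=n^{-\alpha}$, $\Delta=n^\gamma$ and $\alpha\lceil h\rceil<1$, then $\hG_1$ is guaranteed to be an expander if and only if $\gamma<\alpha\lceil h\rceil$.

\subsection{Related work}
The closest recent result is due to Christoph, Hunter and Sudakov \cite[Theorem 1.5]{CHS}. They show that if $G$ is a $c$-expander with all degrees between $d$ and $(1+o(1))d$, and $q^2cd\gg\log n$, then w.h.p.\ $\hG$ is an $\Omega(qc)$-expander. For fixed $c$ and $p\le\frac c{1+c}-\eps$, Item 3 of Theorem \ref{t:general} reaches this conclusion under weaker hypotheses. Since $\Lambda=O(\Delta+\frac{\log n}{\log(1/p)})$, it suffices that $\delta\ge C\frac{\log n}{\log(1/p)}$ and $\Delta=O(\delta)$. Item 3 also gives the dependence on $\Delta/\delta$ when this ratio is unbounded. Item 2 and Theorem \ref{t:poly} cover low minimum degree, where $\hG$ may be disconnected. On the other hand, \cite{CHS} allows $p$ near $1$ and $c=o(1)$, and our general theorems do not.

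Much more is known about connected sets and about large sets. Pete's appendix to the paper of Chen and Peres \cite{CP} shows that anchored expansion of an infinite graph survives when $p<\frac c{1+c}$, a range that goes back to Benjamini and Schramm \cite{BS}. Item 1 of Proposition \ref{p:key} below is essentially a finite form of Pete's estimate. For bond percolation, Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven \cite{DLRSV} prove anchored isoperimetric inequalities on transitive graphs, and Diskin, Kang, Krivelevich and Markbreit \cite{DKKM} prove expansion of large subsets of the giant component in regular expanders. Bagchi et al.\ \cite{Bagchi} show that a faulty expander contains a large expander after further vertices are pruned. Our concern is with all subsets of the unpruned component, and the new difficulty lies in sets with many components.

For vertex percolation on pseudo-random graphs, the regime $qd=1+\eps$ is treated in \cite{DK,DKM}. Ferber, Han, Mao and Vershynin \cite{FHMV} show that spectral expansion is inherited when $qd$ is at least of order $\log n$. Theorem \ref{t:ndl} finds the order of $\iota(\hG_1)$ from $qd$ a large constant upwards. The obstructions there are long bare paths, as in the work of Fountoulakis and Reed \cite{FR} on binomial random graphs.

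\subsection{Organization of paper}
Section \ref{s:proof} contains the proofs of Theorems \ref{t:poly} and \ref{t:general}. Section \ref{s:app} treats graphs whose small sets expand well, $(n,d,\lambda)$-graphs and random regular graphs. The constructions for Theorem \ref{t:sharp} are in Section \ref{s:sharp}, and Section \ref{s:end} lists some remaining questions.

\section{Proofs of Theorems \ref{t:poly} and \ref{t:general}}\label{s:proof}
The plan is to look at a minimal set that has lost too many neighbors. Its components are tied together by surviving neighbors, and each of them has $r$ deleted neighbors of its own. An extra component therefore costs a factor $\Delta$ in a union bound, and gains a factor of about $p^r$.

A \emph{triple} $(U,S,W)$ consists of a nonempty set $U\subseteq V$ and a partition $N_G(U)=S\cup W$. We always write $u,s,w$ for the three cardinalities and $k$ for the number of components of $U$. The triple is \emph{linked} if the components of $U$ cannot be split into two nonempty classes with no common neighbor in $S$. It is \emph{$\kappa$-rich} if every component of $U$ has at least $2\kappa$ neighbors in $S$.

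We count triples by exhibiting them as distinct outcomes of a random experiment. For connected sets this is a classical device (see Kesten \cite{Kesten}, and Fomin and Villanger \cite{FV} for a count that is free of degrees).

\begin{lem}\label{l:linked}
Let $a,b,\sigma,\rho\ge0$ satisfy $a+b+\sigma e^{\rho\Delta}\le1$. Then, with $0^0=1$,
\[
\sum_{(U,S,W)\text{ linked}}a^{u-k}b^w\sigma^s\rho^{k-1}\le n .
\]
\end{lem}
\begin{proof}
Fix an ordering of $V$ and a vertex $v_0$. Start from $U=\{v_0\}$ and $S=W=\emptyset$. While $N_G(U)\setminus(S\cup W)$ is nonempty, examine its first vertex $v$ and do one of the following:
\begin{itemize}
\item with probability $a$, add $v$ to $U$;
\item with probability $b$, add $v$ to $W$;
\item for each $X\subseteq N_G(\{v\})\setminus(U\cup S\cup W)$, with probability $\sigma\rho^{|X|}$, add $v$ to $S$ and $X$ to $U$.
\end{itemize}
These probabilities sum to at most $a+b+\sigma(1+\rho)^\Delta\le1$. With the remaining probability, abort.

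Let $(U^*,S^*,W^*)$ be a linked triple with $v_0\in U^*$. Consider the run in which every examined vertex is put in its own class. When $v\in S^*$ is examined, let $X$ consist of one neighbor of $v$ from each component of $U^*$ that is adjacent to $v$ and not yet met by $U$. At the end $U$ is a union of components of $U^*$, and it contains every component that shares a neighbor in $S^*$ with it. So $U=U^*$, and the output is the given triple.

Exactly one vertex of each component enters $U$ without being examined. The run therefore has probability $a^{u-k}b^w\sigma^s\rho^{k-1}$. Different outputs are disjoint events, so the triples with $v_0\in U^*$ contribute at most $1$. Now sum over $v_0$.
\end{proof}

The next variant is needed only for Item 3 of Theorem \ref{t:general}.

\begin{lem}\label{l:rich}
Let $n\ge3$, $\kappa>0$, $0<\rho\le1$ and $a,b,\sigma\ge0$. Put $\sigma'=\sigma(n^3e^{\rho\Delta})^{1/\kappa}$, and suppose that $a+b+\sigma'\le1$. Then
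\[
\sum_{(U,S,W)\ \kappa\text{-rich}}a^{u-k}b^w\sigma^s\rho^{k}\le1 .
\]
\end{lem}
\begin{proof}
To \emph{close} the current sets means to examine the vertices of $N_G(U)\setminus(S\cup W)$ one by one until none is left. Each is put in $U$, $W$ or $S$ with probability $a$, $b$ or $\sigma'$ respectively, and otherwise we abort.

Start with three empty sets. In the first phase, repeatedly draw a uniform element of $V\cup\{\text{stop}\}$, until ``stop'' is drawn. When a vertex is drawn, abort if it is already classified, and otherwise add it to $U$ and close. In the second phase, select each edge from $S$ to an unclassified vertex independently with probability $\rho/(\kappa+\rho)$. Add the unclassified ends of the selected edges to $U$, and close.

Let $(U^*,S^*,W^*)$ be $\kappa$-rich. Choose components $U_1,\dots,U_j$ of $U^*$ greedily, for as long as possible, so that each has at least $\kappa$ neighbors in $S^*$ not adjacent to the earlier ones. Then $1\le j\le s/\kappa$. Every other component has at least $\kappa$ neighbors in $S_0=S^*\cap N_G(U_1\cup\dots\cup U_j)$.

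The experiment outputs our triple if three things happen: the first phase draws a prescribed vertex from each of $U_1,\dots,U_j$ and then stops; the second phase selects exactly one edge into each other component, and nothing else; and all examined vertices are put in their own classes. There are at least $\kappa^{k-j}$ suitable selections among the at most $\Delta s$ available edges. So the triple is output with probability at least
\[
(n+1)^{-j-1}\,\kappa^{k-j}\Big(\frac\rho\kappa\Big)^{k-j}\Big(1+\frac\rho\kappa\Big)^{-\Delta s}a^{u-k}b^w(\sigma')^s\ \ge\ a^{u-k}b^w\sigma^s\rho^k,
\]
where we used $(n+1)^{j+1}\le n^{3j}\le n^{3s/\kappa}$. These probabilities sum to at most $1$.
\end{proof}

We now bring in expansion. Suppose that $\varphi>0$ and that $|N_G(U)|\ge\varphi|U|$ whenever $|U|\le m$. For $0<t<1$ set
\begin{equation}\label{e:param}
x=1+t(1-t)\frac qp,\qquad y=1-t,\qquad z=xy^{1/\varphi},\qquad B=t^{-2}y^{-1/\varphi}.
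\end{equation}
Note that $qy+px+qt^2=1$. With a nonempty $U\subseteq\hV$ we associate the triple $(U,\NhG(U),N_G(U)\cap R)$, so that $s$ and $w$ count its surviving and its deleted neighbors. Given an integer $r\ge1$ and a real $M>0$, call $U$ \emph{bad} if $w>Ms+(r-1)k$. A set that is not bad satisfies
\begin{equation}\label{e:good}
(1+M)\,|\NhG(U)|\ge|N_G(U)|-(r-1)|U|.
\end{equation}

\begin{prop}\label{p:key}
Assume that $z>1$. Let $1<\theta\le z$ and $\rho=q\theta z^{-r}$. Below, $U$ ranges over the nonempty subsets of $\hV$ with at most $m$ vertices.
\begin{enumerate}
\item For $T>0$, the probability that some connected $U$ has $w\ge T+s\log_zB$ is at most $qnz^{-T}$.
\item Suppose that $\xi:=B\theta^{-M}e^{\rho\Delta}\le1$. The probability that some bad $U$ contains no component of $\hG$ is at most $n\rho\xi$. If $M$ is an integer, it is at most $nz^{-r}\xi$.
\item Suppose that $\kappa>0$ and $\theta^M\ge B(n^4e^{\rho\Delta})^{1/\kappa}$. The probability that some bad $U$ has a $\kappa$-rich triple is at most $n^{-2}$.
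\end{enumerate}
\end{prop}
\begin{proof}
Put $a=qy$, $b=px$ and $\sigma=qt^2/F$, where $F\ge1$ will be chosen separately for each item. Then $a+b+\sigma F=1$. A fixed triple with $u\le m$ satisfies $u\le(w+s)/\varphi$. The probability that $U\cup S$ survives and $W$ is deleted is therefore
\begin{equation}\label{e:tilt}
\begin{split}
q^{u+s}p^w&=a^{u-k}b^w\sigma^s\cdot q^ky^{k-u}x^{-w}(F/t^2)^s\\
&\le a^{u-k}b^w\sigma^s\cdot q^kz^{-w}(BF)^s .
\end{split}
\end{equation}
For Item 1 take $F=1$. The triples in question have $k=1$ and $z^{-w}B^s\le z^{-T}$. The claim follows from Lemma \ref{l:linked}, applied with $0$ in place of $\rho$.

For Items 2 and 3, let $U$ be an inclusion-minimal bad set of the kind considered. Every nonempty union of components of $U$ is of the same kind. Hence the function $\psi=w-Ms-(r-1)k$ is positive on $U$, and is at most $0$ on each proper union of its components, including the empty one. This has two consequences.

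First, each component has at least $r$ deleted neighbors that are adjacent to no other component. Otherwise removing it would lower $w$ by at most $r-1$, lower $k$ by one and not raise $s$, so $\psi$ would not decrease. Thus $w\ge rk$.

Second, the triple of $U$ is linked. Otherwise $U$ splits into two parts over which $s$ and $k$ are additive and $w$ is subadditive, and then $\psi(U)\le0$.

So it suffices to sum over linked triples with $w\ge rk$ and $\psi>0$. For these,
\begin{equation}\label{e:gain}
q^kz^{-w}=\rho^k\theta^{-k}z^{-(w-rk)}\le\rho^k\theta^{-(w-(r-1)k)}\le\rho^k\theta^{-Ms},
\end{equation}
and so the right side of \eqref{e:tilt} is at most $a^{u-k}b^w\sigma^s\rho^k\,(BF\theta^{-M})^s$.

In Item 2 take $F=e^{\rho\Delta}$. Here $s\ge1$, so the last factor is at most $\xi$, and Lemma \ref{l:linked} gives the bound $n\rho\xi$. If $M$ is an integer then $\psi\ge1$, which gives an extra factor $1/\theta$ in \eqref{e:gain}.

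In Item 3 take $F=(n^3e^{\rho\Delta})^{1/\kappa}$. Here $s\ge2\kappa$, so the last factor is at most $n^{-s/\kappa}\le n^{-2}$. Since $\rho\le1$, Lemma \ref{l:rich} finishes the proof.
\end{proof}

For the rest of this section $G$ is a $c$-expander and $p\le\frac c{1+c}-\eps$, with $c$ and $\eps$ fixed. As $n$ is large, $c\le1$ and $p<\frac12$. We apply Proposition \ref{p:key} with $\varphi=c$ and $m=n/2$. Since $q/p\ge(1+\eps)/c$,
\[
z\ge\Big(1+\frac{(1+\eps)t(1-t)}c\Big)(1-t)^{1/c}=1+\frac{\eps t}c-O(t^2).
\]
Fix a sufficiently small $t=t(c,\eps)$. Then $B$ is a constant, and there is a constant $0<\eta<1$ such that
\begin{equation}\label{e:z}
z\ge\max\{1+\eta,\ \eta/p\}.
\end{equation}
In particular $T_0:=2\log_zn=O\big(\frac{\log n}{\log(1/p)}\big)$ and $B_0:=1+\log_zB=O(1)$.

\begin{lem}\label{l:giant}
W.h.p.\ $|\hV_1|>n/2$, and every connected $U\subseteq\hV$ with $|U|\le n/2$ satisfies $|N_G(U)|<T_0+B_0|\NhG(U)|$.
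\end{lem}
\begin{proof}
The second assertion is Item 1 of Proposition \ref{p:key}. It implies that every component of $\hG$ with at most $n/2$ vertices has $O(\log n)$ vertices.

For the first assertion we use the exploration argument of \cite{BS}. Query the status of $\lceil\sqrt n\rceil$ fixed vertices. Then keep querying unqueried neighbors of the survivors found, until there are none. The answers are the initial terms of an i.i.d.\ sequence. Suppose that all components have $O(\log n)$ vertices. Then the set $U$ of survivors found has fewer than $n/2$ vertices, and its at least $c|U|$ neighbors were all found deleted. So for some $i\ge\sqrt n$, at least $\frac c{1+c}i\ge(p+\eps)i$ of the first $i$ answers were ``deleted''. By Hoeffding's inequality this has probability at most $\sum_{i\ge\sqrt n}e^{-2\eps^2i}=o(1)$.
\end{proof}

A proper subset of $\hV_1$ contains no component of $\hG$, so Item 2 of Proposition \ref{p:key} applies to it.

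\begin{proof}[Proof of Theorem \ref{t:poly}]
By Lemma \ref{l:giant}, w.h.p.\ the union of the small components has fewer than $n/2$ vertices. As in \cite{BSK}, its neighborhood lies in $R$, so it has at most $|R|/c$ vertices. Hence w.h.p.\ $|\hV_1|=n-o(n)$.

By \eqref{e:z} we have $z\ge\eta n^\alpha$. Item 1 of Proposition \ref{p:key} with $T=\lfloor1/\alpha\rfloor+1$ shows that w.h.p.\ each small component $U$ has $|U|f(|U|)\le|N_G(U)|\le1/\alpha$. Thus $|U|\le K-1$.

Note that $0<r\alpha-\gamma\le\alpha$. If $J\ge1$, take $M=J$ and
\[
\theta=\min\{z,z^r/\Delta\}\ge n^{r\alpha-\gamma-o(1)}.
\]
Then $\rho\Delta\le1$ and $\xi\le eB\theta^{-J}\le1$. By Item 2 of Proposition \ref{p:key} and \eqref{e:good}, inequality \eqref{e:poly} fails with probability at most
\[
nz^{-r}\xi\le n^{1-\gamma-(J+1)(r\alpha-\gamma)+o(1)}=o(1).
\]

If $J=0$, then $0<r\alpha-1\le\alpha$, and we may assume $\Delta\le n$. Take $\theta=n^{(r\alpha-1)/2}\le z$ and $M=\log_\theta(3B)=o(1)$. Then $\rho\Delta\le\rho n=o(1)$, so $\xi\le1$, and \eqref{e:good} fails with probability at most $n\rho=o(1)$.
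\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Item 1 follows from Lemma \ref{l:giant}. For the other two, put
\[
\theta=\max\{1+\eta,\ \eta(L/\mu)^{1/r}\}.
\]
Since $L/\mu\le p^{-r}$, \eqref{e:z} gives $\theta\le z$. Also $\theta\le2+L/\mu$. Therefore
\[
\log\theta=\Omega\big(\log(2+L/\mu)\big),\qquad \rho\Delta\le\eta^{-r}\theta\mu=O(L+\mu),\qquad nz^{-r}\le\eta^{-r}e^L .
\]

For Item 2, these estimates provide an integer $M=O(\Lambda)$ with $\xi\le e^{-2L}$. By Item 2 of Proposition \ref{p:key}, with probability $1-O(e^{-L})$ inequality \eqref{e:good} holds for all $U\subseteq\hV_1$ with $|U|\le n/2$.

For Item 3, every nonempty $U$ with $|U|\le n/2$ has $|U|+|N_G(U)|>\delta$, and so $|N_G(U)|\ge c\delta/2$. If $C$ is large then $T_0\le c\delta/4$. By Lemma \ref{l:giant}, w.h.p.\ every such $U\subseteq\hV$ has a $\kappa$-rich triple, where $\kappa=c\delta/(8B_0)$. Take
\[
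M=\frac{\log B+(4\log n+\rho\Delta)/\kappa}{\log\theta}=O(1+\Lambda/\delta).
\]
By Item 3 of Proposition \ref{p:key}, w.h.p.\ \eqref{e:good} holds for all $U\subseteq\hV$ with $|U|\le n/2$.

In both items it remains to remove the term $(r-1)|U|$ from \eqref{e:good}. Suppose first that $p\le c\nu/4$. If $|U|\le\nu n$, the right side of \eqref{e:good} is at least $(1-\frac{r-1}h)|N_G(U)|$, and $r-1<h$. If $|U|>\nu n$, we use instead that w.h.p.\ $|R|\le c\nu n/2$, which gives $|\NhG(U)|\ge|N_G(U)|/2$.

Now suppose that $p>c\nu/4$. Then $\Lambda=\Theta(\Delta+L)$ and $L\ge\log n-O(1)$. The derivation of \eqref{e:good} was valid for any fixed $r$, so we may repeat it with $r=1$ and $L=\log n$. This increases $\Lambda$ by at most a constant factor, and the unwanted term vanishes.
\end{proof}

\section{Applications to particular families of expanders}\label{s:app}
\subsection{Large expansion of small sets}
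Theorem 4.1 of \cite{BSK} dispenses with the degree bound by assuming that all sets of size $o(n)$ expand by a factor tending to infinity. An explicit constant factor is enough.

\begin{cor}
Fix $c,\nu>0$ and $0<\alpha\le1$, and let $p=n^{-\alpha}$. Let $G$ be an $f$-expander with $f\ge c$, and with $f(u)\ge\lfloor1/\alpha\rfloor+c$ for $u\le\nu n$. Then w.h.p.\ $\hG$ is a $(c-o(1))$-expander.
\end{cor}
\begin{proof}
Apply Theorem \ref{t:poly} with $\gamma=1$, so that $r-1=\lfloor1/\alpha\rfloor$ and $J=0$. Every nonempty set of bounded size has more than $\lfloor1/\alpha\rfloor$ neighbors, so there are no small components. Sets of size at most $\nu n$ are handled by \eqref{e:poly}. Larger sets lose at most $|R|=o(n)$ neighbors.
\end{proof}

If $c<1$ and $1/\alpha$ is not an integer, Theorem \ref{t:sharp} with $r=\lfloor1/\alpha\rfloor$ and $\Delta=n-1$ shows that the factor $\lfloor1/\alpha\rfloor$ would not suffice.

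\subsection{$(n,d,\lambda)$-graphs}
An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the first, are at most $\lambda$ in absolute value. Tanner's inequality \cite{Tanner} states that in such a graph every nonempty set $X$ satisfies
\begin{equation}\label{e:tanner}
|X|+|N_G(X)|\ge\frac{d^2|X|}{\lambda^2+(d^2-\lambda^2)|X|/n}\ge\frac{|X|}{\lambda^2/d^2+|X|/n}.
\end{equation}
When $\lambda=O(\sqrt d)$ we can determine the order of $\iota(\hG_1)$ for each individual graph, and $p$ may be close to $1$. Throughout this subsection put
\[
N=qn,\qquad D=d\log(1/p).
\]
Note that $D\ge qd$, and that $D\le2qd$ if $p\ge\frac12$.

\begin{thm}\label{t:ndl}
For every $A\ge1$ there is a constant $C$ with the following property. Let $G$ be an $(n,d,\lambda)$-graph with $\lambda\le\min\{A\sqrt d,\,d-1/A\}$, and suppose that $D\ge C$ and $N\to\infty$. Then w.h.p.\ $|\hV_1|\ge N/2$, each small component has at most $C\log N/D$ vertices, and
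\[
\frac1C\min\Big\{1,\frac D{\log N}\Big\}\le\iota(\hG_1)\le C\min\Big\{1,\frac D{\log N}\Big\}.
\]
\end{thm}

We prove the two directions separately, for $G$ as in the theorem and $N\to\infty$.

\begin{lem}\label{l:lower}
There is $C_1=C_1(A)\ge1$ such that if $D\ge C_1$, then w.h.p.\ $|\hV_1|\ge N/2$, each small component has fewer than $C_1\log N/D$ vertices, and $\iota(\hG_1)\ge\min\{1,D/\log N\}/C_1$.
\end{lem}
\begin{proof}
Let $C_0$ be large in terms of $A$, and let $C_1$ be large in terms of $C_0$.

Suppose first that $qd<C_0$. Then $p<\frac12$, so $d<2C_0$ and $p\le e^{-C_1/(2C_0)}$. By the first inequality in \eqref{e:tanner}, $G$ is a $c$-expander for some $c=c(A,C_0)>0$. For large $C_1$ we have $p\le c/4$. Theorem \ref{t:general} with $h=c$ and $L=\log n$ then gives the claim, because $\Lambda=O(1+\frac{\log n}{\log(1/p)})$ and $\frac{\log n}{\log(1/p)}=O(\frac{\log N}D)$.

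Now let $qd\ge C_0$, and put $m=\lceil100A^2n/d\rceil\le101A^2N/C_0$. We begin with large sets. By \eqref{e:tanner}, for every $m$-set $X$ at most $n/100$ vertices lie outside $X\cup N_G(X)$. The probability that $X$ survives together with at least $N/10$ of these vertices is at most $q^m(e/10)^{N/10}$. Summing over $X$ gives at most $(eN/m)^me^{-N/10}=o(1)$. Also, w.h.p.\ $|\hV|=(1+o(1))N$. So w.h.p.
\begin{equation}\label{e:large}
|U|+|\NhG(U)|\ge0.8|\hV|\quad\text{for all }U\subseteq\hV\text{ with }|U|\ge m .
\end{equation}
If all components had fewer than $m$ vertices, some union of them would have size between $m$ and $2m$, contradicting \eqref{e:large}. Hence $|\hV_1|\ge0.8|\hV|$, and the small components have fewer than $m$ vertices. Moreover, $|\NhG(U)|\ge0.6|U|$ whenever $m\le|U|\le|\hV|/2$.

By \eqref{e:tanner}, sets of size at most $m$ expand in $G$ by the factor $\varphi=d/(200A^2)\ge8$. Take $t=\frac12$ in \eqref{e:param}. Then $B\le8$ and $x=1+\frac q{4p}\ge p^{-1/4}$. As $\varphi\log(1/p)=D/(200A^2)$ is large, we get $z\ge p^{-1/8}$. Put $T=2\log_zN$, so that
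\[
T/\varphi\le3200A^2\log N/D.
\]
By Item 1 of Proposition \ref{p:key}, w.h.p.\ every small component has fewer than $T$ neighbors in $G$, and so fewer than $T/\varphi$ vertices.

Finally apply Item 2 with $\Delta=d$, $r=\lfloor\varphi/2\rfloor+1$, $\theta=z$ and $M=T$. Here
\[
\rho d\le qdz^{-\varphi/4}\le De^{-D/(6400A^2)}\le1,
\]
so $\xi\le8eN^{-2}$ and $n\rho\xi\le8e/N$. By \eqref{e:good}, w.h.p.\ every $U\subseteq\hV_1$ with $|U|\le m$ has $|\NhG(U)|\ge\frac{\varphi}{2(1+T)}|U|$, as required.
\end{proof}

\begin{lem}\label{l:upper}
If $D$ is at least a sufficiently large constant depending on $A$, then w.h.p.\ $\iota(\hG_1)\le200D/\log N$.
\end{lem}
\begin{proof}
Let $k=\lfloor\frac{\log N}{100D}\rfloor$. Since $\iota\le2$, we may assume that $k\ge1$. Let $\ell=\lceil C_1\log N/D\rceil>k$. As $D$ is large, $(2D)^{2\ell}\le N^{0.1}$.

We delete vertices in two rounds. First keep each vertex with probability $q_1=\min\{1,2q\}$, obtaining a graph $H$. Then delete each vertex of $H$ with probability $p_2=\min\{p,\frac12\}$. The result is distributed as $\hG$. We claim that w.h.p.\ $H$ has the following three properties.

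(i) \emph{$H$ has a component with at least $N$ vertices.} If $q_1=1$ this holds because $G$ is connected. Otherwise it follows from Lemma \ref{l:lower}, applied with $q_1=2q$ in place of $q$.

(ii) \emph{At most $N^{1.2}$ pairs of vertices are within distance $2\ell$ in $H$.} The expected number of paths with at most $2\ell$ edges is at most $2N\sum_{i\le2\ell}(2D)^i\le4N^{1.1}$, so this follows from Markov's inequality.

(iii) \emph{Only $o(N)$ paths on $k$ vertices have more than $Q$ neighbors in $H$,} where $Q=kd$ if $p\le\frac12$ and $Q=16kqd$ otherwise. In the first case there are no such paths. In the second, their expected number is at most
\[
2N(2qd)^k(e/8)^{16kqd}\le2Ne^{-14kqd}=o(N),
\]
since $kqd\ge kD/2\ge\log N/400$.

Fix such an $H$. At least $N/2$ vertices of its large component are not ends of paths counted in (iii). By (ii) and Tur\'an's theorem, they include a set $I$ of $\Omega(N^{0.8})$ vertices at pairwise distances greater than $2\ell$. For $v\in I$, let $P_v$ consist of the first $\ell$ vertices of a shortest path in $H$ from $v$ to another vertex of $I$, and let $U_v$ consist of the first $k$ of these. The sets $P_v\cup N_H(U_v)$ are pairwise disjoint.

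Consider the event that the second round spares $P_v$ and deletes $N_H(U_v)\setminus P_v$. It has probability at least
\[
2^{-\ell}p_2^{\,Q}\ge N^{-0.1}e^{-12kD}\ge N^{-0.22}.
\]
These events are independent, so w.h.p.\ one of them occurs. By Lemma \ref{l:lower}, w.h.p.\ all small components have fewer than $\ell$ vertices, so the corresponding $P_v$ lies in $\hV_1$. As $P_v$ is an induced path, $U_v$ has exactly one neighbor in $\hG$. Thus $\iota(\hG_1)\le1/k\le200D/\log N$.
\end{proof}

Theorem \ref{t:ndl} follows from Lemmas \ref{l:lower} and \ref{l:upper}.

\subsection{Random $d$-regular graphs}
Let $\Gnd$ be the uniform distribution on $d$-regular graphs with $n$ vertices, where $dn$ is even. W.h.p.\ such a graph has $\lambda\le2\sqrt{d-1}+o(1)$ if $d\ge3$ is fixed \cite{Friedman}. It has $\lambda=O(\sqrt d)$ w.h.p.\ if $d\le n^{2/3}$ \cite{CGJ} or $n^{2/3}\le d\le n/2$ \cite{TY}, and complementation extends this to $d>n/2$. So the spectral hypothesis of Theorem \ref{t:ndl} holds w.h.p.\ with an absolute constant $A$.

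\begin{cor}
There is an absolute constant $C$ with the following property. Let $3\le d\le n-1$, and let $G$ be sampled from $\Gnd$. If $d\log(1/p)\ge C$ and $qn\to\infty$, then w.h.p.
\[
\iota(\hG_1)=\Theta\left(\min\left\{1,\frac{d\log(1/p)}{\log(qn)}\right\}\right).
\]
\end{cor}

This answers the question in \cite[Section 5]{BSK}. If $d\to\infty$ and $p=n^{-\alpha}\le\frac12$, where $\alpha=\alpha(n)$ may tend to $0$, then w.h.p.\ $\iota(\hG_1)=\Theta(\min\{1,\alpha d\})$. So the giant component is an expander precisely when $\alpha=\Omega(1/d)$.

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}
All our examples are obtained by adding edges to the following graph. Adding edges cannot shrink a neighborhood, so they inherit its expansion.

\begin{lem}\label{l:host}
Fix integers $r,b\ge1$ and $0<c<1$, and let $\nu=1/(4r+12)$. There is a constant $0<\eta<\frac18$ such that for all large $n$ some $n$-vertex graph $G_0$ of bounded degree has the following properties.
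\begin{enumerate}
\item It contains $m=\lfloor\eta n\rfloor$ cliques $Y_1,\dots,Y_m$ of size $b$, each with exactly $r$ neighbors, and the sets $Y_i\cup N_{G_0}(Y_i)$ are pairwise disjoint.
\item $|N_{G_0}(U)|\ge\frac rb|U|$ if $|U|\le\nu n$, and $|N_{G_0}(U)|\ge c|U|$ if $\nu n<|U|\le n/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a large even constant $d$, and then a small $\eta$. By \cite{Friedman} there is an $(n-bm,d,3\sqrt d)$-graph $H$. By \eqref{e:tanner}, $|N_H(X)|\ge(r+2)|X|$ when $|X|\le\nu n$, and $|N_H(X)|\ge\frac{1+c}2|X|$ when $|X|\le n/2$. Greedily choose $rm$ vertices of $H$ at pairwise distances at least $3$, and call them terminals. Add $m$ new cliques of size $b$, and join each completely to $r$ terminals of its own.

Let $U$ meet $i$ of the cliques, and put $X=U\cap V(H)$. Suppose that $|U|\le\nu n$. Each vertex of $H$ is adjacent to at most one terminal, so $U$ has at least $(r+1)|X|$ non-terminal neighbors in $H$. It also has at least $ri-|X|$ terminal neighbors. The total is at least $r(|X|+i)\ge\frac rb|U|$. If $\nu n<|U|\le n/2$, then $|X|\ge(1-b\eta/\nu)|U|$, and so $|N_H(X)|\ge c|U|$ for small $\eta$.
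\end{proof}

Call $Y_i$ \emph{stranded} if it survives entirely and its $r$ neighbors in $G_0$ are deleted. These events are independent, and each has probability $\pi=q^bp^r$.

\begin{proof}[Proof of Item 1]
Take $b=1$, and let $Y$ be the set of the $m$ one-vertex cliques. Then $p^r/2\le\pi\le\frac14$. We choose $g$ disjoint \emph{groups} in $Y$, and give each group its own \emph{hub} in $V\setminus Y$. In each case below we define an integer $j$ with $j+1=\Omega(\Lambda)$, and show that w.h.p.\ some group contains $j$ stranded vertices. If $j=0$ then $\Lambda=O(1)$ and $G=G_0$ will do, so we assume that $j\ge1$.

\emph{Case 1: $\Delta\le L$.} Here $\Lambda=O(1+L/\log(1/p))$. Let $j=\lfloor L/(2\log(1/\pi))\rfloor$. Take $g=\lfloor m/j\rfloor=\Omega(n/\log n)$ groups of size $j$, and add a path through each group that ends at its hub. A group is entirely stranded with probability $\pi^j\ge e^{-L/2}\ge n^{-1/2}$, so w.h.p.\ some group is.

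\emph{Case 2: $\Delta>L$.} Here $\mu=\Delta p^r$. Take $g=\lfloor n/\Delta\rfloor$ groups of size $\ell=\lfloor\eta\Delta\rfloor$, and join each group completely to its hub. The number of stranded vertices in a group is binomial with mean $\ell\pi\in[\eta\mu/4,\eta\mu]$.

If $\mu\ge L$, then $\Lambda=O(\mu)$ and $\mu\to\infty$, so $j=\lfloor\eta\mu/8\rfloor$ works by Chebyshev's inequality. If $\mu<L$, let
\[
j=\left\lfloor\frac{\eta L}{4\log(2+L/\mu)}\right\rfloor\le\frac{\eta L}4\le\ell .
\]
A group has exactly $j$ stranded vertices with probability at least
\[
(\ell\pi/j)^je^{-2\ell\pi}\ge(\mu/L)^je^{-2\eta L}\ge e^{-L/2}.
\]
Since $g\ge\frac n{2\Delta}=\frac{e^L}{2\mu}\ge\frac{e^L}{2L}$, w.h.p.\ some group does.

In both cases the resulting graph $G$ has maximum degree at most $\Delta$, provided $\Delta_0$ is large. Now assign the hubs by a uniformly random injection into $V\setminus Y$, independent of $R$. By Lemma \ref{l:giant}, w.h.p.\ $G_0-R$ has a component with more than $n/2$ vertices. This component lies inside $\hV_1$, and at least $3n/8$ of its vertices are outside $Y$.

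Given $R$, the hub of the first group with $j$ stranded vertices is uniform in $V\setminus Y$. So it belongs to this component with probability at least $3/8$. If it does, the $j$ stranded vertices lie in $\hV_1$ and have the hub as their only neighbor in $\hG$. As $j\le n/8$, we get $\iota(\hG_1)\le1/j=O(1/\Lambda)$. By averaging, some fixed assignment of hubs achieves this with probability at least $1/4$.
\end{proof}

\begin{proof}[Proof of Item 2]
In Case 2 above, give each group $\delta$ hubs of its own instead of one. This is possible since $g\delta\le n/4$. On the vertices outside the groups, add a circulant graph of degree $\delta$ or $\delta+1$. All degrees now lie between $\delta$ and $\Delta$. W.h.p.\ some group has $j$ stranded vertices, and these have at most $\delta$ neighbors in $\hG$. So $\iota(\hG)\le\min\{2,\delta/j\}$, as required.

In Case 1, or if $j=0$, we have $\Lambda=O(\delta)$. Then we use no groups, and the bound $\iota\le2$ suffices.
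\end{proof}

\begin{proof}[Proof of Item 3]
As $J\ge1$, we have $\gamma<1$. Take $G_0$ from Lemma \ref{l:host} with parameters $r$, $b$ and $\frac12$, where $b$ is chosen below. From half of the cliques, form $g=\Theta(n^{1-\gamma})$ groups of $J\lceil n^\gamma\rceil$ cliques each. By a uniformly random injection, assign to each group a clique $Y'$ from the other half. Join all vertices of the group to one terminal $v$ of $Y'$. The maximum degree is $O(n^\gamma)$.

Any $\lceil n^\gamma\rceil$ cliques include a stranded one with probability $\Omega(n^{\gamma-r\alpha})$. So a group contains $J$ stranded cliques with probability $\Omega(n^{-J(r\alpha-\gamma)})=\Omega(1/g)$. Hence some group does so with probability bounded away from $0$. By Theorem \ref{t:poly}, w.h.p.\ the largest component of $G_0-R$ misses only $o(n)$ vertices. So with probability $1-o(1)$ it contains the set $Y'\cup\{v\}$ assigned to the first such group. As before, we fix an assignment by averaging.

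Let $U$ be the union of the $J$ stranded cliques. Then $U\subseteq\hV_1$ and $\NhG(U)=\{v\}$. If $b=1$, then $|U|=J$ and $|N_G(U)|=rJ+1$, which gives equality in \eqref{e:poly}. If $\gamma<\alpha$, then $r=1$, and we take $b=1/c$. Now $G$ is a $c$-expander, while $U\cup Y'$ has $(J+1)/c$ vertices and $v$ is its only neighbor in $\hG$.
\end{proof}

\section{Concluding remarks and open problems}\label{s:end}
Up to constant factors, two configurations account for the worst loss of vertex expansion under random deletions: a long path that has lost its side neighbors, and many small pieces left hanging on a few hubs. Only the second involves the maximum degree.

Some restriction of the form $p=O(c)$ is needed in Theorem \ref{t:general}. Subdividing every edge of a cubic expander $\ell$ times gives a $\Theta(1/\ell)$-expander that has no giant component left when $p=2/\ell$ (compare \cite{Bagchi}). We do not know whether $\frac c{1+c}$ is the exact limit for the expansion bounds. It would also be interesting to find a common extension of Theorem \ref{t:general} and the theorem of \cite{CHS}, covering irregular graphs with $p$ close to $1$.

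We have shown that the constant $\frac c{J+1}$ is attained when $1/c\ge2$ is an integer. For other values of $c$, divisibility may allow a slightly larger constant, and we have not determined it.

\begin{thebibliography}{99}
\bibitem{Bagchi} A. Bagchi, A. Bhargava, A. Chaudhary, D. Eppstein and C. Scheideler, The effect of faults on network expansion, \emph{Theory Comput. Syst.} 39 (2006), 903--928.
\bibitem{BS} I. Benjamini and O. Schramm, Percolation beyond $\mathbb Z^d$, many questions and a few answers, \emph{Electron. Comm. Probab.} 1 (1996), 71--82.
\bibitem{BSK} S. Ben-Shimon and M. Krivelevich, Vertex percolation on expander graphs, \emph{European J. Combin.} 30 (2009), 339--350; arXiv:0710.2296.
\bibitem{CP} D. Chen and Y. Peres, with an appendix by G. Pete, Anchored expansion, percolation and speed, \emph{Ann. Probab.} 32 (2004), 2978--2995.
\bibitem{CHS} M. Christoph, Z. Hunter and B. Sudakov, Thinning and sprinkling: from robust sampling to almost Hamiltonicity, arXiv:2609.30165.
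\bibitem{CGJ} N. Cook, L. Goldstein and T. Johnson, Size biased couplings and the spectral gap for random regular graphs, \emph{Ann. Probab.} 46 (2018), 72--125.
\bibitem{DKKM} S. Diskin, M. Kang, M. Krivelevich and I. Markbreit, Combinatorial properties of the giant under supercritical percolation, arXiv:2611.24606.
\bibitem{DK} S. Diskin and M. Krivelevich, Site percolation on pseudo-random graphs, arXiv:2107.13326.
\bibitem{DKM} S. Diskin, M. Krivelevich and I. Markbreit, Supercritical site percolation on regular graphs, arXiv:2603.19038.
\bibitem{DLRSV} S. Diskin, L. Lichev, R. R. Radhakrishnan, B. Sudakov and L. Verhoeven, Anchored isoperimetry in percolation, arXiv:2610.38941.
\bibitem{FHMV} A. Ferber, J. Han, D. Mao and R. Vershynin, Hamiltonicity of sparse pseudorandom graphs, arXiv:2402.06177.
\bibitem{FV} F. V. Fomin and Y. Villanger, Treewidth computation and extremal combinatorics, \emph{Combinatorica} 32 (2012), 289--308.
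\bibitem{FR} N. Fountoulakis and B. Reed, The evolution of the mixing rate of a simple random walk on the giant component of a random graph, \emph{Random Structures Algorithms} 33 (2008), 68--86.
\bibitem{Friedman} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no. 910.
\bibitem{GHW} C. Greenhill, F. B. Holt and N. Wormald, Expansion properties of a random regular graph after random vertex deletions, \emph{European J. Combin.} 29 (2008), 1139--1150.
\bibitem{Kesten} H. Kesten, \emph{Percolation Theory for Mathematicians}, Birkh\"auser, 1982.
\bibitem{Tanner} R. M. Tanner, Explicit concentrators from generalized $N$-gons, \emph{SIAM J. Algebraic Discrete Methods} 5 (1984), 287--293.
\bibitem{TY} K. Tikhomirov and P. Youssef, The spectral gap of dense random regular graphs, \emph{Ann. Probab.} 47 (2019), 362--419.
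\end{thebibliography}
\end{document}
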